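\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\kx}{\kk[[\mathbf{x}]]}
\newcommand{\kX}{\kk\langle\langle\mathbf{X}\rangle\rangle}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\WQSym}{\operatorname{WQSym}}
\newcommand{\FQSym}{\operatorname{FQSym}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\tl}{\mathbin{\triangleleft}}
\newcommand{\tle}{\mathbin{\trianglelefteq}}
\newcommand{\bt}{\mathbin{\bowtie}}
\newcommand{\eps}{\varepsilon}

\title{Series-parallel networks and the identities of the restricted
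products of quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplication of quasisymmetric functions can be restricted in several
ways, by comparing the extreme indeterminates of two monomials before
multiplying them. Grinberg used such products to construct the dual
immaculate functions, and asked for the identities that they satisfy on
$\QSym$, $\WQSym$, $\FQSym$ and the ambient rings of power series.

We determine all multilinear identities, over every commutative ring. For
series without constant term, eleven identities in three variables are
enough, together with commutativity where it applies. Once constants are
admitted, no finite list is enough (except for $\FQSym$), and we give a
complete infinite one. The proofs rest on the linear independence of a family
of cones indexed by series-parallel networks. We also answer Grinberg's
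freeness question for $\WQSym$ and for noncommutative power series.
\end{abstract}

\section{Introduction}

The ring $\QSym$ of quasisymmetric functions and its noncommutative lifts
$\WQSym$ and $\FQSym$ have many products besides the usual one; see \cite{GR}
for background on these rings. Two kinds of products are especially common.
Those of the first kind compare the smallest letters of two words. They split
the multiplication into a dendriform or tridendriform structure
\cite{Lod01,LR04,NT06}. Those of the second kind compare the largest letter
of one word with the smallest letter of the next. On $\QSym$, they give the
concatenation and the near-concatenation of compositions.

Grinberg \cite{Gri} brought the two kinds together. He expressed a product of
the first kind through one of the second kind and the Hopf structure, and
deduced Zabrocki's creation formula for the dual immaculate functions of
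\cite{BBSSZ}. In \cite[Section 7]{Gri}, he proposed to find all identities
among these products, and thus the operads that govern them.

Each kind is well understood by itself. The relevant free algebras were
described by Loday \cite{Lod01,Lod07}, by Loday and Ronco \cite{LR04}, and by
Zhang, Bai and Guo \cite{ZBG}. Novelli and Thibon \cite{NT06} realized the
free tridendriform algebra inside $\WQSym$. The difficulty is to find the
identities that mix the two kinds. One has reason to expect some: the second
kind of comparison implies the first, and indicator functions of cones of the
sort that occur here satisfy many linear relations \cite{Fer}.

We solve this problem for multilinear identities. (Over a field of
characteristic $0$, these imply all others.) The answer has two parts.
\begin{itemize}
\item On series without constant term, \emph{there are no mixed identities}.
The operad is the free product of the operads of the two kinds
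(Theorem~\ref{thm.positive}). This stays true if comparisons of largest
letters are added to the first kind (Corollary~\ref{cor.max}).
\item On the whole of $\QSym$ and $\WQSym$, \emph{the identities are not
finitely generated} (Theorem~\ref{thm.infinite}). They are generated by
explicit families (Theorem~\ref{thm.full}).
\end{itemize}
The closest earlier results known to us are the realizations of algebras with
two unrelated associative products by permutations and by posets
\cite{Pir,Foi13}, and the theorem of Vong \cite{Von} and Foissy \cite{Foi15}
that comparing both extreme letters yields a free quadri-algebra in $\FQSym$.
None of these combines a dendriform splitting with a product of the second
kind.

Section~\ref{sect.products} defines the products and lists their basic
identities. Section~\ref{sect.networks} proves the linear independence theorem
on which everything depends. Sections~\ref{sect.positive}
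and~\ref{sect.constants} determine the identities without and with constants.
Section~\ref{sect.epilogue} answers the freeness question of \cite{Gri} and
records what remains open.

\section{Power series and their restricted products}\label{sect.products}

We fix a nonzero commutative ring $\kk$. Let $\kx$ be the ring of power series
in commuting indeterminates $x_1,x_2,\ldots$, and let $\kX$ be the ring of
power series in noncommuting letters $X_1<X_2<\cdots$. The constant term of a
series $a$ is denoted by $\eps(a)$. For a subring $A$ of either ring, we set
$A^+=\{a\in A\mid\eps(a)=0\}$.

The subring $\QSym\subseteq\kx$ is spanned by the series
\[
M_{(\alpha_1,\ldots,\alpha_\ell)}
=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}
\qquad(\alpha_1,\ldots,\alpha_\ell\geq1).
\]
A word is \emph{packed} if its set of letters is $\{X_1,\ldots,X_h\}$ for some
$h\geq0$. For a packed word $u$, let $\mathbf M_u$ be the sum of all words
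obtained from $u$ by a strictly increasing relabelling of its letters. These
series span $\WQSym$. The \emph{standardization} of a word is the permutation
that ranks its letters by size, equal letters being ranked from left to right.
Let $\mathbf G_\sigma$ be the sum of all words with standardization $\sigma$.
These series span $\FQSym\subseteq\WQSym$.

If $u$ is a word or a monomial, then $\lo u$ and $\hi u$ denote the smallest
and the largest index occurring in $u$. We set $\lo1=\infty$ and $\hi1=0$.

\begin{definition}
We define five continuous bilinear operations on $\kx$ and on $\kX$. For words
(or monomials) $u$ and $v$, the value of $u*v$ is $uv$ if the condition in the
following table holds, and is $0$ otherwise.
\[
\begin{array}{c|ccccc}
* & \prec & \circ & \succ & \tl & \bt\\ \hline
& \lo u<\lo v & \lo u=\lo v & \lo u>\lo v & \hi u<\lo v & \hi u=\lo v
\end{array}
\]
The operations $\prec,\circ,\succ$ are of the \emph{first kind}, and
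$\tl,\bt$ are of the \emph{second kind}.
\end{definition}

The usual product is $ab=a\prec b+a\circ b+a\succ b$. We also write
${\preceq}={\prec}+{\circ}$ and ${\tle}={\tl}+{\bt}$. The two operations
denoted by runes in \cite{Gri} are our $\tle$ (belgthor) and $\tl$ (tvimadur).
Thus our five operations have the same linear span as the six listed in
\cite[Section 7]{Gri}. They preserve $\QSym$ and $\WQSym$, while
$\preceq,\succ,\tle$ preserve $\FQSym$; see \cite[Sections 3 and 6]{Gri}.

A \emph{term} is a bracketed product of distinct variables, formed with the
five operations. When we discuss $\FQSym$, we use $\preceq,\succ,\tle$
instead. An \emph{identity} of $A$ is a linear combination of terms, all in the
same variables, that vanishes on $A$. An identity \emph{follows from} others
if it can be obtained from them by substituting terms for variables,
multiplying by terms with any of the operations, and taking linear
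combinations.

We give names to three lists of identities. The first consists of the
\emph{tridendriform identities}:
\begin{equation}\tag{T}
\begin{gathered}
\begin{aligned}
(a\prec b)\prec c&=a\prec(bc), & (a\succ b)\circ c&=a\succ(b\circ c),\\
(a\succ b)\prec c&=a\succ(b\prec c), & (a\prec b)\circ c&=a\circ(b\succ c),\\
(ab)\succ c&=a\succ(b\succ c), & (a\circ b)\prec c&=a\circ(b\prec c),
\end{aligned}\\
(a\circ b)\circ c=a\circ(b\circ c).
\end{gathered}
\end{equation}
The second consists of the \emph{commutativity identities}:
\begin{equation}\tag{C}
a\prec b=b\succ a,\qquad a\circ b=b\circ a.
\end{equation}
The third consists of the four \emph{matching identities}:
\begin{equation}\tag{M}
(a*b)*'c=a*(b*'c)\qquad\text{for }*,*'\in\{\tl,\bt\}.
\end{equation}
The list (M) defines what are called $As^{(2)}$-algebras or matching
dialgebras. Finally, (D) denotes the three identities in the left column of
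(T), with $\prec$ replaced by $\preceq$. These define dendriform algebras.

The following facts are essentially contained in \cite{Gri}.

\begin{proposition}\label{prop.basic}
The identities (T) and (D) hold in $\kx$ and in $\kX$, and (C) holds in $\kx$.
In both rings, the operations $\tl$, $\bt$ and $\tle$ are associative, and
\begin{equation}\label{eq.defect}
a\bt(b\tl c)-(a\bt b)\tl c\;=\;\eps(b)\,(a\bt c)\;=\;(a\tl b)\bt c-a\tl(b\bt c).
\end{equation}
In particular, (M) holds whenever $\eps(b)=0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.basic}.]
We may assume that $a,b,c$ are words or monomials. Each identity in (T)
corresponds to a nonempty subset of the three arguments: both sides keep $abc$
exactly when this is the subset on which $\lo$ is smallest. The identities (D)
are sums of those in (T), and (C) is clear.

If $a,b,c$ are nonempty, then both sides of (M) keep $abc$ exactly when $a*b$
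and $b*'c$ are kept. The remaining cases follow from $1\tl a=a\tl1=a$ and
$1\bt a=a\bt1=0$.
\end{proof}

\section{Series-parallel networks}\label{sect.networks}

A \emph{weak order} is a total preorder, that is, a ranking with ties allowed.

\begin{definition}
Let $V$ be a finite nonempty set. A \emph{network} on $V$ is one of the
following.

\textbf{(a)} A single \emph{edge} $i$, if $V=\{i\}$.

\textbf{(b)} A \emph{series network}. This is a list of at least two networks,
none of them a series network, whose ground sets partition $V$. Between any
two consecutive ones there is a \emph{junction}, which is marked $\tl$ or
$\bt$.

\textbf{(c)} A \emph{parallel network}. This is an unordered collection of at
least two networks, none of them a parallel network, whose ground sets
partition $V$. The collection carries two weak orders, called the \emph{lower}
and the \emph{upper} order.

The smaller networks in (b) and (c) are the \emph{children}. The
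\emph{subnetworks} of $N$ are $N$, its children, their children, and so on.
The \emph{junctions of $N$} are those of all its series subnetworks. The
\emph{shape} of $N$ is obtained by forgetting all lower and upper orders.
\end{definition}

A network has a directed graph with edge set $V$, a source and a sink. For a
series network, we join the graphs of the children end to end. For a parallel
network, we identify their sources and identify their sinks. The vertices
other than the source and the sink are the junctions. Every edge has a
\emph{tail} and a \emph{head}.

We recall the classical fact that this graph determines the network, apart
from its marks and weak orders. Indeed, a network with at least two edges is a
series network exactly when some inner vertex lies on every path from the
source to the sink. In that case, these vertices cut the graph into the graphs
of the children. In the parallel case, two edges belong to the same child
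exactly when they are connected through inner vertices. Induction now applies.

\begin{definition}
A \emph{configuration} on $V$ is a family $c=(p_i,q_i)_{i\in V}$ of real
numbers with $p_i<q_i$. For a subnetwork $N'$, let $\lo N'$ be the smallest
$p_i$ and $\hi N'$ the largest $q_i$ over the edges of $N'$. We say that $c$
\emph{fits} $N$ if the following two conditions hold.
\begin{enumerate}
\item At a junction between $N'$ and $N''$, we have $\hi N'<\lo N''$ if the
mark is $\tl$, and $\hi N'=\lo N''$ if the mark is $\bt$.
\item The children of each parallel subnetwork are ranked by $\lo$ according
to the lower order, and by $\hi$ according to the upper order.
\end{enumerate}
Let $\chi_N(c)\in\kk$ be $1$ if $c$ fits $N$, and $0$ otherwise.
\end{definition}

\begin{theorem}\label{thm.independent}
The functions $\chi_N$, where $N$ runs over all networks on $V$, are linearly
independent over $\kk$.
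\end{theorem}

A configuration usually fits many networks, so we must find configurations
from which a network can be read off. We first rewrite the conditions for
fitting as a linear system.

Regard the $p_i$ and $q_i$ as symbols. To each subnetwork $N'$ we attach a set
$P(N')$ of $p$-symbols. For an edge $i$, it is $\{p_i\}$. For a series
network, it is the set attached to the first child. For a parallel network, it
is the union of the sets attached to the children that are minimal in the
lower order. We define a set $Q(N')$ of $q$-symbols symmetrically, using last
children and children that are maximal in the upper order. For a junction $v$
between $N'$ and $N''$, we put $Q_v=Q(N')$ and $P_v=P(N'')$.

By induction, $c$ fits $N$ if and only if it solves the following system, and
then the symbols in $P(N')$ and $Q(N')$ take the values $\lo N'$ and $\hi N'$.
\begin{itemize}
\item[(S1)] We have $p_i<q_i$ for all $i$.
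\item[(S2)] For two children $N',N''$ of a parallel subnetwork, the symbols of
$P(N')$ compare with those of $P(N'')$ as the lower order prescribes. The same
holds for $Q$ and the upper order.
\item[(S3)] At a junction $v$, the symbols of $Q_v$ are smaller than those of
$P_v$ (mark $\tl$) or equal to them (mark $\bt$).
\end{itemize}

The equations in (S2) divide the symbols into \emph{$p$-classes} and
\emph{$q$-classes}. The children of a parallel subnetwork share their source.
Hence all edges in a $p$-class have the same tail, which we call the tail of
the class. Each $P_v$ is an entire $p$-class, with tail $v$, because no symbol
of $P_v$ occurs in $P(N')$ for a subnetwork $N'$ containing the junction $v$
between two of its children or further inside. Symmetrically, each $Q_v$ is an
entire $q$-class. All other classes will be called \emph{loose}. Inspection of
the system shows:
\begin{equation}\label{eq.loose}
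\parbox{0.8\textwidth}{A loose $p$-class is bounded from below, in
(S1)--(S3), only by $p$-classes with the same tail.}
\end{equation}
The symmetric statement holds for loose $q$-classes, upper bounds and heads.

Let $\Pi(N)$ be the partition of all symbols into classes, except that $Q_v$
and $P_v$ are merged when $v$ is marked $\bt$. Let $J(N)$ be the set of pairs
$(Q_v,P_v)$ over all junctions $v$.

\begin{lemma}\label{lem.tight}
Every network $N$ is fitted by a configuration with the following two
properties: its partition into equal values is exactly $\Pi(N)$, and for every
junction $v$, no value lies strictly between the values of $Q_v$ and $P_v$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.tight}.]
The case of an edge is trivial. Otherwise, choose such configurations for the
children. For a series network, translate them so that they follow one
another, touching at the marks $\bt$ and leaving gaps at the marks $\tl$.

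For a parallel network, first translate them into pairwise disjoint intervals.
Then move the sets $P(N')$ of the children $N'$ to the left of everything
else, arranged according to the lower order. Move the sets $Q(N')$ to the
right of everything else, arranged according to the upper order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.independent}.]
Suppose that $\sum_{N\in\mathcal S}\lambda_N\chi_N=0$, where $\mathcal S$ is
nonempty and all $\lambda_N$ are nonzero. Choose $N_0\in\mathcal S$ so that
$\Pi(N_0)$ has as many parts as possible and, subject to this, $N_0$ has as
many junctions as possible. Put $\Pi=\Pi(N_0)$ and $J=J(N_0)$, and let
\[
\mathcal S_0=\{N\in\mathcal S\mid\Pi(N)=\Pi\text{ and }J(N)=J\}.
\]
We identify the junctions of any $N\in\mathcal S_0$ with the elements of $J$.
These networks also have the same loose classes.

Call a configuration \emph{admissible} if its partition into equal values is
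$\Pi$ and if, for each $(Q,P)\in J$, the value of $Q$ is at most that of $P$,
with no value strictly between them. By Lemma~\ref{lem.tight}, every
$N\in\mathcal S_0$ is fitted by an admissible configuration.

\medskip
\textit{Claim 1:} We have $\sum_{N\in\mathcal S_0}\lambda_N\chi_N(c)=0$ for
every admissible $c$.

\textit{Proof of Claim 1:} Let $J'$ be the set of junctions of $N_0$ marked
$\tl$. For $K\subseteq J'$, let $c_K$ be obtained from $c$ by exchanging the
values of $Q$ and $P$ for every $(Q,P)\in K$. The sets in such a pair involve
no common edge, and their values are adjacent. Hence $c_K$ is a configuration.
Our relation gives
\begin{equation}\label{eq.walls}
\sum_{N\in\mathcal S}\lambda_N\sum_{K\subseteq J'}(-1)^{|K|}\chi_N(c_K)=0.
\end{equation}
If some $c_K$ fits $N\in\mathcal S$, then $\Pi(N)$ refines $\Pi$, so that
$\Pi(N)=\Pi$ by the choice of $N_0$. Such an $N$ has the same junctions marked
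$\bt$ as $N_0$, since these correspond to the parts of $\Pi$ that contain
symbols of both sorts.

Exchanging the adjacent values of $Q$ and $P$ affects only inequalities
between these two classes. Such an inequality is not of type (S1), because no
edge is involved in both classes. It is not of type (S2), because $Q$ consists
of $q$-symbols and $P$ of $p$-symbols. So it occurs in the system of $N$ only
if $(Q,P)\in J(N)$.

Thus the inner sum in \eqref{eq.walls} cancels unless $J'\subseteq J(N)$. If
$J'\subseteq J(N)$, then $J(N)=J$ by the choice of $N_0$, and only
$K=\varnothing$ contributes. This proves Claim 1.

\medskip
In an admissible configuration, the junctions occupy pairwise disjoint closed
intervals of the line (single points, for the mark $\bt$). Let $d(c)$ be the
number of pairs $(v,C)$, where $v$ is a junction and $C$ is either a loose
$p$-class to the right of $v$ or a loose $q$-class to the left of $v$. Among
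all admissible configurations that fit some member of $\mathcal S_0$, choose
one, $c$, for which $d(c)$ is smallest.

\medskip
\textit{Claim 2:} Let $c$ fit $N\in\mathcal S_0$. In $N$, the tail of an edge
$i$ is the rightmost junction $v$ whose class $P_v$ has value at most $p_i$,
or the source if there is no such junction. The head of $i$ is the leftmost
junction $v$ whose class $Q_v$ has value at least $q_i$, or the sink if there
is no such junction.

\textit{Proof of Claim 2:} By symmetry, it suffices to treat tails. The claim
is clear if $p_i$ belongs to some $P_v$. Think of the source as lying at
$-\infty$. A loose $p$-class lies to the right of its tail. Call it
\emph{misplaced} if some junction lies between it and its tail. We must show
that there is no misplaced class.

Otherwise, let $C$ be the leftmost one, let $v$ be its tail, and let $w$ be
the nearest junction to the left of $C$. Then $w$ lies to the right of $v$. By
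\eqref{eq.loose}, every class that bounds $C$ from below has tail $v$. Such a
class lies to the left of $C$, so it is either $P_v$ or a loose class that is
not misplaced. In both cases it lies to the left of $w$.

We may therefore move $C$ to a position immediately to the left of $w$, and
the configuration still fits $N$. The new position is not in the interval of a
junction, so the configuration is still admissible. But $d$ has dropped by
$1$. This contradiction proves Claim 2.

\medskip
By Claim 2, all members of $\mathcal S_0$ that $c$ fits have the same graph.
They therefore agree apart from marks and weak orders, and these can be read
off from $c$. So $c$ fits exactly one $N\in\mathcal S_0$. Claim 1 now gives
$\lambda_N=0$, a contradiction. This proves Theorem~\ref{thm.independent}.
\end{proof}

\section{The identities of the positive parts}\label{sect.positive}

We can now state the first main result.

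\begin{theorem}\label{thm.positive}
\textbf{(a)} Every identity of $\WQSym^+$ or $\kX^+$ follows from (T) and (M).

\textbf{(b)} Every identity of $\QSym^+$ or $\kx^+$ follows from (T), (C) and
(M).

\textbf{(c)} Every identity of $\FQSym^+$ or $\FQSym$ follows from (D) and the
associativity of $\tle$.
\end{theorem}

In other words, the three operads are the free products
$\mathit{Tridend}\star As^{(2)}$, $\mathit{CTD}\star As^{(2)}$ and
$\mathit{Dend}\star As$, where $\mathit{CTD}$ is Loday's operad of commutative
tridendriform algebras.

We need normal forms for terms of the first kind. In the three cases of the
theorem, we define \emph{basic terms} in variables $y_1,\ldots,y_m$
recursively to be the terms
\begin{align*}
\text{(a)}\quad& t_0\succ\bigl((y_{i_1}\prec t_1)\circ\cdots\circ
(y_{i_r}\prec t_r)\bigr),\\
\text{(b)}\quad& (y_{i_1}\circ\cdots\circ y_{i_r})\prec t_1
\qquad\text{with }i_1<\cdots<i_r,\\
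\text{(c)}\quad& t_0\succ(y_i\preceq t_1).
\end{align*}
Here $r\geq1$, and each $t_j$ is a basic term or is absent, together with its
operation sign. Products with $\circ$ are bracketed from the left. The next
lemma is known \cite{Lod01,LR04,Lod07}; we include a proof that works over any
ring.

\begin{lemma}\label{lem.basic}
Modulo (T), or (T) and (C), or (D), respectively, every term of the first kind
is a linear combination of basic terms. In cases (a) and (c), the order of the
variables is preserved.

Moreover, fix a weak order on the numbers $\lo y_j$, and in cases (a) and (c)
fix the order in which the variables are written. Then exactly one basic term
keeps the product. Every basic term is selected in this way by some weak order.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.basic}.]
First allow the $t_j$ in (a) to be arbitrary linear combinations of terms.
Write two such expressions as $t=t_0\succ Y$ and $t'=t_0'\succ Y'$. By (T),
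\[
t\succ t'=(t\,t_0')\succ Y',\qquad
t\prec t'=t_0\succ(Y\prec t'),\qquad
t\circ t'=t_0\succ\bigl((Y\prec t_0')\circ Y'\bigr).
\]
Also, $Y\prec z$ is obtained from $Y$ by replacing $t_r$ by $t_rz$. The same
rules apply, with the obvious omissions, when some $t_j$ are absent. Hence
every term is congruent to an expression of this form. We then expand the
$t_j$ by induction. The first two formulas, with $\preceq$ for $\prec$, settle
case (c) in the same way.

In case (b), the identities (T) and (C) turn the expression (a) into
$(y_{i_1}\circ\cdots\circ y_{i_r})\prec(t_0t_1\cdots t_r)$, and we again use
induction.

For the second assertion, note that the term (a) or (b) keeps the product
exactly when $y_{i_1},\ldots,y_{i_r}$ are the variables with smallest $\lo$
and each $t_j$ keeps its product. In (c), the variable $y_i$ must be the
leftmost one with smallest $\lo$. Induction completes the proof.
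\end{proof}

Every term other than a variable can be written uniquely as
$g(t_1,\ldots,t_m)$, where $g$ uses operations of one kind only, and the
outermost operation of each $t_j$, if there is one, is of the other kind. We
call $g$, and the corresponding pieces of the $t_j$, the \emph{layers} of the
term. The \emph{shape} of the term is the network shape obtained by reading
each layer of the first kind as a parallel composition, and each layer of the
second kind as a series composition with the same marks. (In case (c), the
marks are left unspecified.)

A term is \emph{standard} if all its layers of the first kind are basic and
all its layers of the second kind are bracketed from the left. In case (b), we
number the variables once and for all, and number the arguments of a layer by
their smallest variables.

\begin{proof}[Proof of Theorem \ref{thm.positive}.]
We apply Lemma~\ref{lem.basic} to each layer of the first kind, and rebracket
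each layer of the second kind. This turns any term into a linear combination
of standard terms of the same shape, using only the listed identities. It
remains to show that no nontrivial combination of standard terms is an
identity of $\QSym^+$ in case (b), of $\WQSym^+$ in case (a), or of $\FQSym^+$
in case (c).

Let $t$ be a term in variables $a_1,\ldots,a_n$, and let $c$ be a
configuration. Define $\chi_t(c)$ to be $1$ if $t$ keeps the product of words
with $\lo a_i=p_i$ and $\hi a_i=q_i$, and $0$ otherwise. This depends only on
the relative order of the $p_i$ and $q_i$, so we may take them to be positive
integers.

If $s$ is standard, then
\[
\chi_s=\sum_{N\in\mathcal N(s)}\chi_N .
\]
Here $\mathcal N(s)$ consists of the networks that have the shape of $s$ and
whose lower orders select the basic layers of $s$. Their upper orders are
arbitrary, and in case (c) so are their marks. By Lemma~\ref{lem.basic}, the
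sets $\mathcal N(s)$ are nonempty. They are pairwise disjoint in case (b). In
cases (a) and (c), they are pairwise disjoint as $s$ runs over the standard
terms with a given order of the variables. By Theorem~\ref{thm.independent},
the corresponding functions $\chi_s$ are linearly independent.

In case (b), substitute $a_i=M_{(2^i,2^i)}$. The monomial
$\prod_i(x_{p_i}x_{q_i})^{2^i}$ determines all $p_i$ and $q_i$, by the binary
expansions of its exponents. Its coefficient in $s(a_1,\ldots,a_n)$ is
therefore $\chi_s(c)$. Hence the standard terms take linearly independent
values.

In cases (a) and (c), substitute $a_i=\mathbf G_{\sigma_i}$, where $\sigma_i$
is the permutation $(1,2,\ldots,i,i+2,i+1)$. A word can be written in at most
one way as a product of words whose standardizations are among the $\sigma_i$.
Indeed, its first descent is at position $i+1$ exactly when its first factor
has standardization $\sigma_i$; this determines the first factor, and we can
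continue with the rest.

The word $w_i=X_{p_i}^{\,i}X_{q_i}X_{p_i}$ has standardization $\sigma_i$.
Thus, for any permutation $\tau$, the coefficient of
$w_{\tau(1)}\cdots w_{\tau(n)}$ in $s(a_1,\ldots,a_n)$ is $\chi_s(c)$ if the
variables of $s$ are written in the order $\tau$, and is $0$ otherwise. Again
the values of the standard terms are linearly independent. This proves
Theorem~\ref{thm.positive}.
\end{proof}

\begin{remark}
The standard terms form bases of the three operads. For $n=1,2,3,4$, their
numbers are $1,7,109,2767$ in case (b). For a fixed order of the variables,
they are $1,5,39,373$ in case (a) and $1,3,14,80$ in case (c).
\end{remark}

The tridendriform products of \cite{NT06} compare largest letters instead of
smallest ones. Our method allows both comparisons at once. Consider the nine
products that keep $uv$ when $\lo u,\lo v$ stand in a prescribed relation
($<$, $=$ or $>$) and $\hi u,\hi v$ stand in another prescribed relation. They
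preserve $\QSym$ and $\WQSym$, since their conditions involve only the
relative order of the indices.

\begin{corollary}\label{cor.max}
Let $\kk$ be a field. On $\QSym^+$ or $\WQSym^+$, every identity among these
nine products, $\tl$ and $\bt$ follows from (M) and from the identities that
involve the nine products alone.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor.max}.]
Let the nine products now form the first kind. For a term $t$ of this kind,
$\chi_t$ is a function of two weak orders, and every pair of weak orders comes
from a configuration. Choose terms whose functions $\chi_t$ form a basis of
the span of all such functions (for $\WQSym^+$, do so for each order of the
variables), and call these terms basic. Every term of the first kind is then a
combination of basic terms, modulo identities of the first kind.

By Theorem~\ref{thm.independent}, the span of all $\chi_N$ is a direct sum
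over shapes. The summand of a given shape is the tensor product, over its
parallel subnetworks, of the spaces of functions of a lower and an upper
order. Hence the functions $\chi_s$ of the standard terms are again linearly
independent, and the proof of Theorem~\ref{thm.positive} applies.
\end{proof}

\section{The identities in the presence of constants}\label{sect.constants}

In this section, $A$ is one of the rings $\QSym$, $\kx$, $\WQSym$, $\kX$. The
identities (C) are to be included exactly when $A$ is commutative.

Two of the identities (M) fail in $A$. We measure this failure by the
expression
\[
a\bt_b c\;:=\;a\bt(b\tl c)-(a\bt b)\tl c .
\]
By \eqref{eq.defect}, its value is $\eps(b)\,(a\bt c)$. Let $t$ be a term, let
$\nu$ be an occurrence of $\bt$ in $t$, and let $b$ be a term in other
variables. We write $t[\nu,b]$ for the expression obtained from $t$ by
replacing this occurrence by $\bt_b$. Its value is $\eps(b)\,t$. Consequently,
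$A$ satisfies the following identities.
\begin{itemize}
\item[(E1)] The operations $\tl$ and $\bt$ are associative, and
$(a\tl b)\bt c-a\tl(b\bt c)=a\bt_b c$.
\item[(E2)] We have $(a\bt_d b)\bt c=a\bt_d(b\bt c)$ and
\[
a\bt_d(b\tl c)-(a\bt_d b)\tl c\;=\;a\bt_{d\circ b}c\;=\;
(a\tl b)\bt_d c-a\tl(b\bt_d c).
\]
\item[(E3)] For every term $t$ in variables $y_1,\ldots,y_m$, we have
$a\bt_t c=t(1,\ldots,1)\cdot(a\bt_{y_1\circ\cdots\circ y_m}c)$. Here
$t(1,\ldots,1)$ is $0$ or $1$.
\item[(E4)] For every term $t$ and any two occurrences $\nu,\nu'$ of $\bt$ in
$t$, we have $t[\nu,b]=t[\nu',b]$.
\end{itemize}

\begin{theorem}\label{thm.full}
Every identity of $A$ follows from (T), (E1)--(E4) and, in the commutative
case, (C).
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.full}.]
We work modulo the listed identities. By (E4), we may write $t_b$ for
$t[\nu,b]$, for any term $t$ containing $\bt$.

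Reduce a term to standard terms as in Section~\ref{sect.positive}. By (E1) and
the definition of $\bt_b$, each step of this reduction is valid up to an error
of the form $\pm t_b$. We claim that every $t_b$ is a combination of
expressions $s_{b'}$ with $s$ standard and containing $\bt$.

We use induction on the number of variables of $t$. Reduce $t$ to standard
terms, and carry the subscript $b$ along. Suppose that a step uses (T), (C) or
the associativity of $\tl$. Then we attach $b$ to an occurrence of $\bt$ that
takes no part in the step, and the step remains valid. Suppose that a step uses
one of the other three identities (M). Then we attach $b$ to an occurrence of
$\bt$ that does take part. By (E2), the step remains valid up to an error
$\pm t'_{b\circ u}$, where $t'$ has fewer variables than $t$. This proves the
claim.

By (E3), we may take each $b'$ to be the $\circ$-product of its variables in
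increasing order. Thus every combination of terms is congruent to a
combination of expressions indexed by pairs $(Y,s)$. Here $Y$ is a set of
variables, and $s$ is a standard term in the remaining variables, which
contains $\bt$ if $Y\neq\varnothing$. The value of this expression is
$s\cdot\prod_{y\in Y}\eps(y)$.

Suppose that a nontrivial combination of these expressions is an identity of
$A$. Choose an inclusion-minimal $Y$ among those that occur. Substitute $1$
for the variables in $Y$, and elements of $A^+$ for the others. Only the pairs
$(Y,s)$ survive. We obtain a nontrivial identity of $A^+$ among standard
terms, which the proof of Theorem~\ref{thm.positive} rules out.
\end{proof}

The family (E4) moves a scalar between two occurrences of $\bt$ that can be
arbitrarily far apart. We now show that this cannot be done in steps of
bounded size.

\begin{theorem}\label{thm.infinite}
For every $r\geq1$, the ring $A$ has an identity in $2r+5$ variables that does
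not follow from its identities in fewer variables. In particular, the
identities of $A$ do not follow from any finite set of them.
\end{theorem}

We first fix some notation. For a standard term $s$ and a combination $f$ of
terms, let $[s]f$ be the coefficient of $s$ when $f$ is reduced to standard
terms modulo the identities of $A^+$. This is well defined by the proof of
Theorem~\ref{thm.positive}. The reduction preserves shapes. Hence, if $f$ is
an identity of $A^+$, then so is the part of $f$ of any given shape.

Let $t$ be a term containing a variable $b$ and at least one other variable.
We define $t|_{b=1}$ by deleting $b$ with the rules
\[
u\prec b\mapsto u,\qquad b\succ u\mapsto u,\qquad
u\tl b\mapsto u,\qquad b\tl u\mapsto u,
\]
and by setting $t|_{b=1}=0$ in all other cases. This is the value of $t$ when
$b=1$ and the other variables lie in $A^+$. In particular, if $f$ is an
identity of $A$, then $f|_{b=1}$ is an identity of $A^+$.

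Call a shape \emph{critical} if $b$ is a child, but neither the first nor the
last, of a series subnetwork in which one of the marks between the children is
$\bt$.

\begin{lemma}\label{lem.critical}
Let $f$ be an identity of $A^+$ whose terms all have the same non-critical
shape. Then $f|_{b=1}$ is an identity of $A^+$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.critical}.]
The reduction of $f$ to $0$ uses only instances of (T), (C) and (M) within the
given shape. Set $b=1$ and let the other variables lie in $A^+$. By
Proposition~\ref{prop.basic}, an instance can now fail only if it is an
instance of (M) that involves both $\tl$ and $\bt$ and whose middle argument
has a nonzero constant term. That argument must be $b$ itself, and then the
shape is critical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.infinite}.]
We use the variables $u_1,u_2,v_1,v_2,z_1,\ldots,z_{2r}$ and $b$. Define
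\[
s_0=u_1\bt u_2,\qquad s_j=(s_{j-1}\prec z_{2j-1})\tl z_{2j},\qquad
s=s_r\prec(v_1\bt v_2).
\]
The term $s$ is standard. Its shape has two properties that we shall need. No
child of the whole shape is an edge. The only pairs of edges that are children
of a common subnetwork are $\{u_1,u_2\}$ and $\{v_1,v_2\}$.

For a term $t$ in all $2r+5$ variables, set
\[
\varphi(t)=[s]\bigl(t|_{b=1}\bigr)
\]
if the shape of $t$ has a series subnetwork whose children are exactly
$u_1,b,u_2$, in this order. Set $\varphi(t)=0$ otherwise, and extend $\varphi$
linearly. If $\varphi(t)\neq0$, then the shape of $t$ is that of $s$ with $b$
inserted between $u_1$ and $u_2$, up to the marks next to $b$.

Let $\nu$ and $\nu'$ be the occurrences of $\bt$ in $u_1\bt u_2$ and in
$v_1\bt v_2$. By (E4), the expression $s[\nu,b]-s[\nu',b]$ is an identity of
$A$, and the value of $\varphi$ on it is $1$. It thus suffices to show that
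$\varphi$ vanishes on all consequences of identities in fewer variables. These
consequences are spanned by expressions $g$ of the following two types, where
$f$ is an identity of $A$ in $2r+4$ variables.

\textit{Type 1:} We have $g=f*y$ or $g=y*f$ for a variable $y$. Then the edge
$y$ is a child of the whole shape in every term of $g$. So $\varphi(g)=0$.

\textit{Type 2:} The expression $g$ is obtained by substituting a product
$y*y'$ of two variables for a variable of $f$. Then $y$ and $y'$ are children
of a common subnetwork in every term of $g$, and are consecutive if $*$ is of
the second kind. Hence $\varphi$ vanishes on every term of $g$ unless $y*y'$
is one of
\[
u_1\tl b,\qquad b\tl u_2,\qquad v_1\bt v_2 .
\]
(The products $u_1\bt b$ and $b\bt u_2$ vanish at $b=1$.)

Suppose that $y*y'$ is $u_1\tl b$, and name the replaced variable $u_1$. For a
term $t_0$ of $f$, the corresponding term $t$ of $g$ satisfies
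$t|_{b=1}=t_0$. If $t_0$ has the shape of $s$, then $t$ has the subnetwork
$u_1,b,u_2$, so that $\varphi(t)=[s]t_0$. If it has another shape, then
$\varphi(t)=0=[s]t_0$. Therefore $\varphi(g)=[s]f=0$. The case $b\tl u_2$ is
the same.

Finally, suppose that $y*y'$ is $v_1\bt v_2$. Since $g$ is an identity of $A$,
we have $[s](g|_{b=1})=0$. Split $g$ according to shapes. By
Lemma~\ref{lem.critical}, each part of non-critical shape contributes $0$ to
this coefficient.

Let $t$ be a term of critical shape with $t|_{b=1}\neq0$. The shape of
$t|_{b=1}$ is obtained by removing $b$ and one mark $\tl$ from a series
subnetwork, and this subnetwork retains a mark $\bt$. If the result is the
shape of $s$, then the subnetwork was $u_1,b,u_2$ or $v_1,b,v_2$. The latter
is impossible, since $v_1\bt v_2$ is a subterm of $t$. Conversely, a term with
the subnetwork $u_1,b,u_2$ and a nonzero value of $\varphi$ has critical
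shape. Hence $\varphi(g)=[s](g|_{b=1})=0$. This proves
Theorem~\ref{thm.infinite}.
\end{proof}

\section{Epilogue}\label{sect.epilogue}

Grinberg \cite[Section 7]{Gri} observes that $\QSym^+$ is a free
$As^{(2)}$-algebra, and asks whether $\WQSym^+$ and $\kX^+$ are free as well.
This is much easier to decide than the problems above. The free
$As^{(2)}$-algebra on a set $B$ has a basis consisting of the formal products
$b_1*_1b_2*_2\cdots*_{m-1}b_m$ with $b_j\in B$ and $*_j\in\{\tl,\bt\}$; see
\cite[Theorem 3.3]{ZBG}.

A \emph{cut} of a word is a factorization $w=uv$ into nonempty words with
$\hi u\leq\lo v$.

\begin{proposition}\label{prop.free}
The $As^{(2)}$-algebra $\WQSym^+$ is freely generated by the $\mathbf M_w$,
where $w$ runs over the nonempty packed words without cuts. The
$As^{(2)}$-algebra $\kX^+$ is not free.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.free}.]
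Let $u,v$ be nonempty packed words, and let $h=\hi u$. Write $v^{+j}$ for $v$
with all indices raised by $j$. By \cite[Section 6]{Gri},
\[
\mathbf M_u\tl\mathbf M_v=\mathbf M_{uv^{+h}},\qquad
\mathbf M_u\bt\mathbf M_v=\mathbf M_{uv^{+(h-1)}} .
\]
The cuts of either word on the right are those of $u$, those of $v$, and the
one between them. So, by cutting a packed word $w$ at all its cuts, we write
$\mathbf M_w$ in exactly one way as a formal product of the stated generators.

Over a field, the product $\tl$ of a free $As^{(2)}$-algebra has no zero
divisors, as one sees by regarding the formal products as words in a free
associative algebra. But $X_1\tl X_1=0$, and $X_1$ stays nonzero modulo any
maximal ideal of $\kk$. Hence $\kX^+$ is not free.
\end{proof}

We have treated multilinear identities only. Over a field of characteristic
$0$ nothing is lost, and Theorem~\ref{thm.infinite} says that the varieties
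generated by $\QSym$ and by $\WQSym$ are not finitely based. In positive
characteristic, we have not determined the remaining identities. We also have
not determined the identities of the nine products that appear in
Corollary~\ref{cor.max}.

\begin{question}
Over a field of positive characteristic, does $\QSym^+$ satisfy a
non-multilinear identity that is not a consequence of (T), (C) and (M)?
\end{question}

\begin{question}
Do the identities of the nine products on $\QSym^+$ follow from those in at
most three variables?
\end{question}

\end{document}
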